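\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dcp}{\delta_{\mathrm{CP}}}
\newcommand{\tmt}{\theta_{23}}
\newcommand{\stch}{\sin^2 2\theta_{13}}
\newcommand{\DV}{\Delta_V}
\newcommand{\chimin}{\Delta\chi^2_{\mathrm{min}}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf A Sharp Limit on the Octant Sensitivity of Long-Baseline Experiments}

\vspace{0.8cm}
{\Large\bf Abstract}
\end{center}

Five of the six neutrino oscillation parameters are now known to a few per cent, but the octant of $\tmt$ remains open. Appearance experiments can settle it, provided they overcome the degeneracy between $\tmt$ and the phase $\dcp$. Simulations suggest that this calls for balanced neutrino and anti-neutrino data, but they compare only a few chosen setups. In this paper, we solve the optimization problem over all beams at a given baseline, using the standard second-order appearance probability in matter. First, we prove a closed-form upper limit on the octant sensitivity per unit exposure that can be guaranteed for all $\dcp$. It holds for any spectrum, any mixture of neutrinos and anti-neutrinos, and any detector response. Then, we show that exactly one spectrum attains it: two lines, shifted by the matter effect to opposite sides of the first vacuum oscillation maximum. The limit changes by only 1\% between 295 km and 2290 km. Finally, we show that beams of finite width come close to it with their total event count alone, and that a suitable pair of beams at 295 km and 1300 km exceeds it by 18\%.

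\section{Introduction and motivation}
\label{sec:intro}

Neutrino oscillation physics has entered a precision phase. The latest global fit~\cite{Beccaria} includes JUNO data and prefers the normal hierarchy (NH) over the inverted one (IH) at a nominal $3.8\sigma$. The 2-3 mixing angle has not kept pace. For NH, the same fit gives $\sin^2\tmt=0.546$ with a $3\sigma$ range of $0.440\to0.587$, and the lower octant is disfavored at little more than $1\sigma$. Muon neutrino disappearance is nearly blind to the octant~\cite{Fogli,Barger}. The answer is therefore expected from $\nu_\mu\to\nu_e$ appearance, where a change of $\tmt$ can be imitated by a change of $\dcp$.

Agarwalla's review~\cite{Agarwalla}, building on reference~\cite{APS}, computed the octant reach of T2K, NO$\nu$A, LBNE and LBNO. It concluded that balanced neutrino and anti-neutrino data are needed to resolve the octant for all $\dcp$. Later simulations scanned the baseline~\cite{Bass}, varied the sharing between the two modes~\cite{Nath,Das}, and combined DUNE with T2HK~\cite{AKS}.

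On the analytic side, Minakata and Parke~\cite{MP} showed that $\dcp$ drops out of a weighted sum of the neutrino and anti-neutrino probabilities at the vacuum oscillation maximum, and they estimated the resulting error on $\sin^2\tmt$ (see also~\cite{CMP}). Our optimal experiment is a matter-shifted form of their setting. Very recently, Han {\it et al.}~\cite{Han} isolated the part of the spectrum that no change of $\dcp$ can absorb. This gives a lower bound on an unweighted distance between probability spectra, which they used to select energy windows for two baselines. Quantum estimation theory has also been used to bound the information per neutrino at given energies and parameter values~\cite{Frugiuele,Huang}.

These works tell us what particular setups achieve. To our knowledge, none of them determines the best octant sensitivity that {\it any} beam can guarantee when $\dcp$ is unknown. Here we find this optimum exactly, together with the unique spectrum that reaches it. The general method, certifying an optimal design by a pointwise inequality, comes from the statistical theory of experimental design~\cite{Elfving,KW}. The new ingredients are the least favorable CP phases and the inequality that they satisfy.

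The paper is organized as follows. In Section~\ref{sec:prob}, we write the neutrino and anti-neutrino probabilities as a single function. Section~\ref{sec:exposure} defines the exposure and the octant sensitivity. In Section~\ref{sec:limit}, we state and prove the limit. Section~\ref{sec:expts} applies it to present and future facilities, and we summarize in Section~\ref{sec:summary}. No simulations are used; all numbers follow from evaluating the displayed formulas.

\section{$\nu_\mu\to\nu_e$ Oscillation Channel in Matter}
\label{sec:prob}

We use the constant-density probability to second order in $\theta_{13}$ and $\alpha=\Delta m^2_{21}/\Delta m^2_{31}$~\cite{Cervera,Freund,Akhmedov}, on which the discussion of degeneracies in~\cite{Agarwalla} is also based. Let
\beq
t=\sin^2\tmt,\qquad \Delta=\frac{\Delta m^2_{31}L}{4E},\qquad
\DV=\frac{G_FN_eL}{\sqrt2}\simeq9.6\times10^{-5}\,\frac{\rho}{\mathrm{g/cm^3}}\,\frac{L}{\mathrm{km}},
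\eeq
and $\sinc x=\sin x/x$. For neutrinos,
\begin{align}
P=\Delta^2\Big|&\sqrt t\,\sin2\theta_{13}\sinc(\Delta-\DV)\,e^{i(\Delta+\dcp)}\nonumber\\
&+\sqrt{1-t}\;\alpha\cos\theta_{13}\sin2\theta_{12}\sinc\DV\Big|^2 .
\label{eq:pmue}
\end{align}
As in~\cite{MP}, the purely solar term carries a factor $\cos^2\theta_{13}$, which is beyond second order. For anti-neutrinos, the signs of $\DV$ and $\dcp$ are reversed. After complex conjugation of the amplitude, this is the same as reversing the sign of $\Delta$. Both modes are therefore described by one real variable,
\beq
u=\pm\Delta-\DV\qquad(+\mbox{ for }\nu,\ -\mbox{ for }\bar\nu),
\eeq
and equation~\eqref{eq:pmue} becomes
\beq
P=\frac{4}{\pi^2}\stch\,\Delta^2\left|\sqrt t\,s(u)\,e^{i(u+\phi)}+r\sqrt{1-t}\right|^2,
\qquad s(u)=\frac\pi2\sinc u .
\label{eq:master}
\eeq
Here $\phi=\dcp+\DV$, with an extra $\pi$ if $\alpha\sin\DV<0$, and
\beq
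r=\frac\pi2\,\frac{|\alpha|\cos\theta_{13}\sin2\theta_{12}}{\sin2\theta_{13}}\,|\sinc\DV| .
\eeq
At a given baseline, $r$ and $\phi$ are the same for all energies and for both modes. Note that $s(\pm\pi/2)=1$.

For numerical values, we take the NH best fit of~\cite{Beccaria}: $\Delta m^2_{21}=7.42\times10^{-5}$ eV$^2$, $\Delta m^2_{31}=2.506\times10^{-3}$ eV$^2$, $\sin^2\theta_{12}=0.3033$ and $\sin^2\theta_{13}=0.02212$. These give $\stch=0.0865$ and $r=0.144\,|\sinc\DV|$.

\section{Exposure and Octant Sensitivity}
\label{sec:exposure}

\underline{\bf Experiments:}
We describe a beam by its components $j$, each with a definite energy and a definite neutrino or anti-neutrino character. Wrong-sign contamination is simply another component, and sums become integrals for continuous spectra. Let $N_j$ be the number of charged current events that component $j$ would give for $P=1$. The expected count in analysis bin $i$ is
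\beq
n_i=\sum_jM_{ij}N_jP_j+B_i,\qquad M_{ij}\ge0,\qquad\sum_iM_{ij}\le1 .
\eeq
The matrix $M$ contains the efficiencies and the energy smearing. The backgrounds $B_i\ge0$ are taken to be independent of $\tmt$ and $\dcp$.

\underline{\bf Exposure:}
We measure the size of an experiment by
\beq
W=\sum_jW_j,\qquad W_j=N_j\Delta_j^2 .
\eeq
The flux falls as $1/L^2$, so $W$ does not change when a given detector is moved along a given beam. It is thus a property of the source and the detector. The same compensation underlies Marciano's figure of merit for CP violation~\cite{Marciano}.

\underline{\bf Sensitivity:}
We compare two hypotheses $(t,\dcp)$ and $(t',\dcp')$ through
\beq
\Delta\chi^2=4\sum_i\left(\sqrt{n_i}-\sqrt{n_i'}\right)^2,\qquad
\chimin=\min_{\dcp,\,\dcp'}\Delta\chi^2 .
\label{eq:chi2}
\eeq
Thus $\chimin$ is the lowest point of the usual plot of octant sensitivity against true $\dcp$. The square-root form agrees with the Poisson $\Delta\chi^2$ to leading order in $(n_i-n_i')/n_i$, and it is symmetric between the true and test values. It also has an exact meaning. The overlap $\sum\sqrt{{\cal P}{\cal P}'}$ of the two Poisson distributions equals $e^{-\Delta\chi^2/8}$. By the Cauchy--Schwarz inequality, the two error probabilities of any test then add up to at least $\frac12e^{-\Delta\chi^2/4}$.

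The function $(\sqrt n-\sqrt{n'})^2$ is convex and homogeneous of degree one, hence subadditive. Merging bins therefore cannot increase $\Delta\chi^2$, and for any detector
\beq
\Delta\chi^2\le4\sum_jN_j\left(\sqrt{P_j}-\sqrt{P_j'}\right)^2 .
\label{eq:ideal}
\eeq
Marginalizing over the hierarchy, the other oscillation parameters or systematic pulls can only lower $\chimin$ further.

\section{A Sharp Limit from the Octant-$\dcp$ Degeneracy}
\label{sec:limit}

\underline{\bf Main result:}
{\it Suppose that
\beq
0.4\le t'\le0.5\le t\le0.6,\qquad r^2\le\frac1{40},\qquad 0<t-t'\le2r .
\label{eq:range}
\eeq
Then every single-baseline experiment described by equation~\eqref{eq:master} obeys
\beq
\boxed{\;\chimin\le\frac{16}{\pi^2}\,\stch\;W\left[\sqrt{t+r^2(1-t)}-\sqrt{t'+r^2(1-t')}\right]^2\;}
\label{eq:limit}
\eeq
Equality requires that the beam consist of the two lines $u=\pm\pi/2$ with exposure $W/2$ each. This beam attains equality with a fully efficient, background-free detector, even if only the total number of events is recorded.}

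The conditions~\eqref{eq:range} cover the whole $3\sigma$ range of $\tmt$ for $\DV\le1.4$, which means baselines up to about 4000 km. They also cover the benchmark values 0.41 and 0.59 of~\cite{Agarwalla}.

The idea is easiest to see for small $r$. A change of $\tmt$ shifts the modulus of the amplitude in proportion to $s(u)$, while a change of $\dcp$ adds a sinusoid in $u$. The shift can thus be reduced to a multiple of $s(u)-(2/\pi)\cos u$. The modulus of this function never exceeds 1, and it equals 1 only at $u=\pm\pi/2$. This argument is only a guide, since the expansion fails near the zeros of $s$. The proof below makes no expansion in $r$ or in $t-t'$.

\subsection{Least Favorable CP Phases}
\label{subsec:phases}

Define
\beq
R^2=t+r^2(1-t),\quad\eta=\frac{r^2(1-t)}{R^2},\quad a=\sqrt{1-\eta},\quad
\gamma+i\tau=\sqrt{\eta(1-\eta)}\,e^{i\phi},
\eeq
with primes for the second hypothesis. Then $P=(4/\pi^2)\stch\,\Delta^2R^2p$, where
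\beq
p=|A|^2=a^2s^2+\eta+2s(\gamma\cos u-\tau\sin u),\qquad A=a\,s\,e^{iu}+\frac{\gamma-i\tau}{a}.
\label{eq:p}
\eeq
Choosing $\dcp$ means choosing a point on the circle $\gamma^2+\tau^2=\eta(1-\eta)$. We also need
\beq
\epsilon=\frac{R-R'}{R+R'},\quad\bar\eta=\frac{\eta+\eta'}2,\quad h_0=1-\bar\eta,\quad
k=\frac{\eta'-\eta}{2\epsilon},\quad h=h_0+k .
\eeq
Since $\eta=r^2(R^{-2}-1)/(1-r^2)$, we have $k=(r/R+r/R')^2/[2(1-r^2)]$. The conditions~\eqref{eq:range} imply $R^2\ge(1+r^2)/2$, $R'^2\ge0.4+0.6r^2$ and $R'^2/R^2\ge2/3$. Therefore
\beq
\eta\le\tfrac1{41},\quad\eta<\eta'\le\tfrac3{83},\quad h_0>0.9697,\quad\epsilon<0.102,\quad
k<\min(0.112,\,4.61r^2).
\label{eq:bounds1}
\eeq

Let $\bar\gamma$ be the positive solution of
\beq
2\bar\gamma w=k(1-2\bar\eta),\qquad w=\bar\gamma+\frac{2h}\pi .
\label{eq:gammabar}
\eeq
We choose the two CP phases by setting
\beq
\gamma=\bar\gamma-\epsilon w,\qquad\gamma'=\bar\gamma+\epsilon w,\qquad
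\tau'=\tau=\pm\sqrt{\eta(1-\eta)-\gamma^2}.
\label{eq:choice}
\eeq
Equation~\eqref{eq:gammabar} gives $\gamma'^2-\gamma^2=\eta'(1-\eta')-\eta(1-\eta)$, so the primed point lies on its own circle. We must still check that $\tau$ is real.

Put $z=\bar\gamma/h_0$. Using $1-2\bar\eta\le h_0^2$ and $h/h_0\ge1+k$ in equation~\eqref{eq:gammabar}, we obtain $2z[z+(2/\pi)(1+k)]\le k$. This gives $z\le\pi k/4$ and $2z(z+2/\pi)\le0.112\,(1-4z/\pi)$, and hence
\beq
0<z<0.072 .
\label{eq:z}
\eeq
Now
\begin{gather}
\sqrt{\eta(1-\eta)}\ge\frac{r}{1+r^2}\sqrt{\frac{1-t}t}>0.796\,r,\qquad
\gamma<\frac{\pi k}4<0.58\,r,\nonumber\\
-\gamma<\frac{2h\epsilon}\pi<\frac{0.708\,(t-t')}{(\sqrt{0.5}+\sqrt{0.4})^2}<0.790\,r .
\end{gather}
So $\tau$ is real and non-zero, and equation~\eqref{eq:choice} defines two pairs $(\dcp,\dcp')$.

Let $\langle\cdots\rangle$ denote the average over these two pairs, and define
\beq
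D(u)=\frac{\big\langle(R\sqrt p-R'\sqrt{p'})^2\big\rangle}{(R-R')^2}.
\eeq
A minimum cannot exceed an average, so equation~\eqref{eq:ideal} gives
\beq
\chimin\le\frac{16}{\pi^2}\stch\,(R-R')^2\sum_jW_jD(u_j).
\label{eq:average}
\eeq
We will show that $D(u)<1$ except at $u=\pm\pi/2$, where $D=1$. Reversing $u$ is equivalent to reversing $\tau$. Hence $D$ is even, and it suffices to take $u\ge0$.

\subsection{The Region $0\le u\le2.7$}
\label{subsec:first}

\underline{\bf An exact expression for $D$:}
Expanding both sides shows that
\beq
\frac{(R\sqrt p-R'\sqrt{p'})^2}{(R-R')^2}=\frac{p+p'}2+G+\frac{(1-\epsilon^2)\,G^2}{(\sqrt p+\sqrt{p'})^2},
\qquad G=\frac{p-p'}{2\epsilon}.
\eeq
From equations~\eqref{eq:p} and \eqref{eq:choice}, $G=k(s^2-1)-2ws\cos u$, independently of the sign of $\tau$. Also $\langle p+p'\rangle/2=1+h_0(s^2-1)+2\bar\gamma s\cos u$. We introduce
\beq
K(u)=1-s^2+\frac4\pi s\cos u\equiv\kappa(u)\cos^2u,\qquad
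g=w-\frac{2k}\pi=h_0\left(z+\frac2\pi\right),
\label{eq:K}
\eeq
and $\lambda=k/(2g)$. In terms of these,
\begin{align}
D&=1-hK+(1-\epsilon^2)\,G^2\left\langle(\sqrt p+\sqrt{p'})^{-2}\right\rangle,\nonumber\\
G&=-2g\cos u\,(s+\lambda\kappa\cos u).
\label{eq:Dexact}
\end{align}
The choice~\eqref{eq:gammabar} was made to produce the function $K$, which has a double zero at $u=\pi/2$.

Since $a'<a$, the triangle inequality gives
\beq
a(\sqrt p+\sqrt{p'})\ge|aA+a'A'|=2h_0\left|se^{iu}+z\mp i\beta\right|,\qquad
\beta=\frac{|\tau|}{h_0}<0.16 .
\eeq
Let $H$ be the harmonic mean of the two numbers $|se^{iu}+z\mp i\beta|^2$, and set
\beq
x=-\frac{z\cos u}{s},\qquad\hat H=\frac{H}{s^2(1-x)^2},\qquad
Y=\frac{s+\lambda\kappa\cos u}{s(1-x)} .
\eeq
Equation~\eqref{eq:Dexact} then yields
\beq
D\le1-h\cos^2u\left[\kappa-C\,\frac{Y^2}{\hat H}\right],\qquad C=\frac{g^2a^2}{h\,h_0^2}.
\label{eq:Dbound}
\eeq
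It remains to prove that $\kappa\hat H/Y^2>C$.

\underline{\bf The constants $\lambda$ and $C$:}
By equation~\eqref{eq:gammabar}, $\lambda=z\,(w/g)\,h_0/(1-2\bar\eta)$. Here $1\le w/g\le1+k/h_0<1.116$ and $1\le h_0/(1-2\bar\eta)<1.033$. Thus
\beq
z\le\lambda\le1.2\,z .
\label{eq:lambda}
\eeq
In particular, $h=h_0+2g\lambda\ge h_0[1+2z(z+2/\pi)]$. Together with $a^2/h_0=1+\epsilon k/h_0<1.012$, this gives
\beq
C\le1.012\,\frac{(z+2/\pi)^2}{1+2z(z+2/\pi)}<0.462 .
\label{eq:C}
\eeq
In the last step we set $z=0.072$. This is allowed because the reciprocal of the fraction is $2-4/(\pi v)+1/v^2$ with $v=z+2/\pi$, which decreases for $v<\pi/2$.

\underline{\bf The function $\kappa$ is increasing:}
The expansion $\tan u/u=\sum_{l\ \mathrm{odd}}2/(l^2\pi^2/4-u^2)$, over positive $l$, gives $\kappa=1-FZ$, with
\beq
Z=\sum_{l=3,5,\ldots}\frac{2}{l^2\pi^2/4-u^2},\qquad F=2+\left(\frac{\pi^2}4-u^2\right)Z .
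\eeq
The function $Z$ increases from $Z(0)=1-8/\pi^2>0.189$, and $Z(\pi/2)=2/\pi^2$. Denoting $d/d(u^2)$ by a dot, we have
\beq
\dot\kappa=Z^2-2(F-1)\dot Z,\qquad0<\dot Z\le\frac{Z}{9\pi^2/4-u^2}.
\eeq
For $u\le\pi/2$, we have $F\le5/2$ and so $2(F-1)\dot Z\le0.152\,Z$. For $\pi/2\le u\le2.7$, we have $F\le2$ and so $2(F-1)\dot Z\le0.135\,Z$. Hence $\dot\kappa>0$ throughout. The function rises from $\kappa(0)=3-\pi^2/4$ through $\kappa(\pi/2)=1-4/\pi^2$ to $\kappa(2.7)<0.8$.

\underline{\bf Bounds on $Y$:}
For $u\le\pi/2$, we have $x\le0$ and $\lambda\kappa\le z$, so $0<Y\le1$. For $\pi/2\le u\le2.7$, we have $s>0.248$ and $\lambda\kappa<0.07$, so $Y>0$ again. There, equations~\eqref{eq:z} and \eqref{eq:lambda} give
\beq
Y\le1+\frac{(1-\kappa)\,x}{1-x},\qquad0\le x\le0.072\,\frac2\pi\,u|\cot u| .
\label{eq:Y}
\eeq
The upper bound on $x$ increases with $u$.

\underline{\bf Bounds on $\hat H$:}
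Multiplying by $e^{-iu}$ and taking the real part shows that $|se^{iu}+z\mp i\beta|\ge s(1-x)\mp\beta\sin u$. Since $\sin u/s=2u/\pi$, it follows that
\beq
\hat H\ge\frac{(1-y^2)^2}{1+y^2},\qquad y=\frac{2u\beta}{\pi(1-x)}<1 .
\label{eq:H1}
\eeq
Near $u=2.7$ a second bound is better. The two squared moduli equal
\beq
s^2(1-x)^2+\beta^2+z^2\sin^2u\mp2s\beta\sin u .
\eeq
Dropping $z^2\sin^2u$ lowers their harmonic mean. With $\omega=\beta^2/[s^2(1-x)^2]$, we find
\beq
\hat H\ge1+\omega-\frac{\ell^2\omega}{1+\omega}\ge2\ell-\ell^2
\qquad\mbox{for any }\ \ell\ge\frac{2\sin u}{1-x},
\label{eq:H2}
\eeq
where the last step is the inequality of arithmetic and geometric means.

Table~\ref{tab:proof} collects these bounds on six intervals. Each entry holds on its whole interval, because all the factors involved are monotonic. The last column always exceeds 0.462. By equations~\eqref{eq:Dbound} and \eqref{eq:C}, $D<1$ on $[0,2.7]$ except at $u=\pi/2$, where equation~\eqref{eq:Dexact} gives $D=1$.

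\begin{table}[tp]
\begin{center}
\begin{tabular}{|c||c|c|c|c||c|}\hline\hline
Range of $u$&$\kappa\ge$&$x\le$&$Y\le$&$\hat H\ge$&$\kappa\hat H/Y^2\ge$\\\hline
$0\to\pi/2$&0.532&0&1&0.925&0.49\\
$\pi/2\to2.0$&0.594&0.042&1.018&0.872&0.49\\
$2.0\to2.3$&0.644&0.095&1.038&0.815&0.48\\
$2.3\to2.5$&0.695&0.154&1.056&0.758&0.47\\\hline
$2.5\to2.6$&0.740&0.199&1.065&0.755&0.49\\
$2.6\to2.7$&0.767&0.262&1.083&0.842&0.55\\\hline\hline
\end{tabular}
\caption{\footnotesize Bounds entering equation~\eqref{eq:Dbound}. We evaluate $\kappa$ at the left end of each interval and the bound on $x$ at the right end. The first four rows use equation~\eqref{eq:H1} with $\beta=0.16$ and $u$ at the right end. The last two use equation~\eqref{eq:H2} with $\sin u$ at the left end.}
\label{tab:proof}
\end{center}
\end{table}

\subsection{The Region $u\ge2.7$}
\label{subsec:rest}

This region contains the oscillation minima and all the higher maxima. Here it is enough to use $|R\sqrt p-R'\sqrt{p'}|\le|RA-R'A'|$. We have $RA=\sqrt t\,se^{iu}+f(\gamma-i\tau)$, with $f=R/a=(1-r^2)\sqrt t+r^2/\sqrt t$. Therefore
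\beq
\frac{RA-R'A'}{R-R'}=\xi_1se^{iu}-\zeta-i\xi_2\tau,
\eeq
where
\begin{gather}
\xi_1=\frac{R+R'}{(1-r^2)(\sqrt t+\sqrt{t'})},\qquad
\xi_2=\xi_1\left(1-r^2-\frac{r^2}{\sqrt{tt'}}\right),\nonumber\\
\zeta=w\,\frac{f+f'}{R+R'}-\xi_2\bar\gamma .
\end{gather}
The ratios $(R+R')/(\sqrt t+\sqrt{t'})$ and $(f+f')/(R+R')$ both lie between 1 and $1/a'<1.019$. With $tt'\ge0.2$, this gives $1\le\xi_1<1.045$ and $0.919<\xi_2<1.019$. It follows that $\xi_2^2\tau^2<0.025$ and
\beq
0<\zeta<1.019\,\frac{2h}\pi+0.1\,\bar\gamma<0.73 .
\eeq
The term linear in $\tau$ cancels in the average, and we are left with
\beq
D\le1.093\,s^2+1.526\max(0,-s\cos u)+0.558 .
\eeq
There are three cases.
\begin{itemize}
\item On $[2.7,\pi]$, both $s^2$ and $-s\cos u=-\pi\sin2u/(4u)$ decrease. Their values at $u=2.7$ are below 0.0619 and 0.2248, so $D<0.97$.
\item On $[\pi,3\pi/2]$, we have $s\cos u\ge0$ and $s^2\le1/4$, so $D<0.84$.
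\item For $u\ge3\pi/2$, we have $s^2\le1/9$ and $|s\cos u|\le1/6$, so $D<0.94$.
\end{itemize}
Inserting $D\le1$ in equation~\eqref{eq:average} proves the limit~\eqref{eq:limit}.

\subsection{The Optimal Experiment}
\label{subsec:optimal}

Since $D<1$ elsewhere, equality requires the whole exposure to be at $u=\pm\pi/2$. Call the two shares $W_\pm$. At these points, the phases~\eqref{eq:choice} give $p=p'=1\mp2\tau$. The right side of equation~\eqref{eq:ideal} is then the limit~\eqref{eq:limit} multiplied by $1-2\tau(W_+-W_-)/W$. Both signs of $\tau\ne0$ are available, so equality also requires $W_+=W_-$.

Conversely, take $W_+=W_-=W/2$ and an ideal detector. By equation~\eqref{eq:p}, the total number of events is
\beq
n=\frac4{\pi^2}\stch\,WR^2
\label{eq:total}
\eeq
for every $\dcp$. This single number gives $\Delta\chi^2=4(\sqrt n-\sqrt{n'})^2$, which is the right side of equation~\eqref{eq:limit}. Finer binning cannot lower it. This completes the proof.

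For NH and $\DV<\pi/2$, the two lines are
\beq
\nu:\ |\Delta|=\frac\pi2+\DV,\qquad\qquad\bar\nu:\ |\Delta|=\frac\pi2-\DV .
\label{eq:lines}
\eeq
For IH, the roles of $\nu$ and $\bar\nu$ are exchanged. For $\DV>\pi/2$, both lines belong to the same mode.\footnote{At $\DV=\pi/2$ exactly, the line $u=-\pi/2$ moves to infinite energy, and the limit is only approached.}

\section{Present and Next Generation Beam Experiments}
\label{sec:expts}

\subsection{Optimal Energies and Minimal Exposure}

\begin{table}[tp]
\begin{center}
\begin{tabular}{|l||c|c|c|c||c|c|}\hline\hline
Baseline&$\DV$&$E_\nu$&$E_{\bar\nu}$&$N_{\bar\nu}/N_\nu$&\multicolumn{2}{c|}{$W_{\mathrm{min}}/10^3$}\\\cline{6-7}
&&[GeV]&[GeV]&&0.59, 0.41&0.55, 0.45\\\hline
295 km (T2K, T2HK)&0.079&0.57&0.63&1.2&4.18&13.6\\
810 km (NO$\nu$A)&0.218&1.44&1.90&1.7&4.18&13.6\\
1300 km (DUNE)&0.349&2.15&3.38&2.5&4.17&13.6\\
2290 km (LBNO)&0.725&3.17&8.60&7.4&4.14&13.5\\\hline\hline
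\end{tabular}
\caption{\footnotesize The optimal experiment for NH. $W_{\mathrm{min}}$ is the smallest exposure with which any beam can reach $\chimin=9$ for the indicated pair $t,t'$. We take $\rho=2.8$ g/cm$^3$, except at 2290 km where we take 3.3 g/cm$^3$.}
\label{tab:design}
\end{center}
\end{table}

Table~\ref{tab:design} evaluates our result for four baselines discussed in~\cite{Agarwalla}. We take $t'=1-t$, approximately the solution left open by disappearance data. Three features stand out.

\underline{\bf The baseline hardly matters:}
The matter effect moves the optimal energies a long way, but it enters the limit only through $r^2$. Once the hierarchy is known, the minimal exposure is the same to about 1\% at all four sites.

\underline{\bf The meaning of balance:}
At these baselines, the optimum is unique and uses both modes. This turns the recommendation of~\cite{Agarwalla,APS} into a precise statement. The quantity to be balanced is $W_\pm$, which is proportional to the number of appearance events averaged over $\dcp$. Note that $W$ is not the running time. If anti-neutrino events cost more beam time, the cheapest run plan may be different, although it still obeys equation~\eqref{eq:limit}.

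\underline{\bf Event numbers:}
At 1300 km, the optimal experiment with $\chimin=9$ expects about 88 appearance events for $t=0.59$ and 62 for $t'=0.41$. The Poisson $\Delta\chi^2$ of this count is 9.5 or 8.5, depending on which hypothesis is true. For the pair $(0.55,0.45)$, the expected counts are about 266 and 220.

Close to maximal mixing, the choice of $\Delta\chi^2$ is immaterial. Setting $t=1/2$ and letting $t'\to t$ in equation~\eqref{eq:limit}, we find that the worst-case $1\sigma$ error obeys the sharp bound
\beq
\sigma(\sin^2\tmt)\ge\frac{\pi\sqrt{1+r^2}}{(1-r^2)\sin2\theta_{13}\sqrt{8W}}\simeq\frac{3.9}{\sqrt W}.
\eeq

\subsection{Beams of Finite Width}

Real beams are not monochromatic, but little is lost. Consider any spectrum with
\beq
\sum_jW_j\,s(u_j)\,e^{iu_j}=0 .
\label{eq:blind}
\eeq
These are two real conditions. For narrow beams near the two lines, they can be met by tuning the $\nu/\bar\nu$ ratio and one mean energy. The interference term then cancels in the total count, and equation~\eqref{eq:K} gives
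\beq
n=\frac4{\pi^2}\stch\,W\left[(1-\bar K)\,t+r^2(1-t)\right],\qquad\bar K=\frac1W\sum_jW_jK(u_j).
\eeq
Without energy reconstruction or charge identification, this count achieves $1-\bar K$ times the right side of equation~\eqref{eq:limit}, with $r^2$ replaced by $r^2/(1-\bar K)$. Near the lines, $K\simeq0.59\,(|u|-\pi/2)^2$. At 1300 km, an r.m.s.\ spread of 15\% in $1/E$ for each beam gives $\bar K\simeq0.035$. Such a pair of beams comes within about 4\% of the limit.

\subsection{Two Baselines and the Magic Baseline}

\underline{\bf Two baselines:}
The limit can be exceeded by combining sites. Han {\it et al.}~\cite{Han} proposed sending neutrinos over a long baseline and anti-neutrinos over a short one. Our framework gives an explicit tuning for such a pair and measures its gain against the best single site.

Take NH, and write the two matter phases as $\bar\Delta_V\pm d$, both below $\pi/2$. Send neutrinos with $\Delta=\pi/2+\bar\Delta_V$ to the far site, and anti-neutrinos with $\Delta=\pi/2-\bar\Delta_V$ to the near site. The two interference phases differ by $\pi$, and both lines have $|u|=\pi/2-d$. If the exposures satisfy $W_1r_1=W_2r_2$, the total count is again independent of $\dcp$:
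\beq
n=\frac4{\pi^2}\stch\,W\left[t\left(\frac{\cos d}{1-2d/\pi}\right)^2+r_1r_2(1-t)\right].
\eeq
For 1300 km and 295 km, $d=0.135$, and the energies are 2.31 GeV and 0.69 GeV. For the pair $(0.55,0.45)$, this count gives a $\Delta\chi^2$ that is 18\% above the limit for either site at the same $W$. We do not claim that this tuning is optimal.

The possible gain is bounded, however. Setting $\dcp'=\dcp$ in equation~\eqref{eq:ideal}, using the triangle inequality and averaging over $\dcp$, we obtain for any collection of baselines
\beq
\chimin\le\frac{16}{\pi^2}\stch\,W\left[\frac{\pi^2}4\left(\sqrt t-\sqrt{t'}\right)^2+r_{\mathrm{max}}^2\left(\sqrt{1-t}-\sqrt{1-t'}\right)^2\right].
\eeq
For the pairs in Table~\ref{tab:design}, this is less than 2.7 times the single-baseline limit.

\underline{\bf Magic baseline:}
Some condition like $t-t'\le2r$ is necessary. At the magic baseline $\DV=\pi$~\cite{Barger,HW}, $r$ vanishes and $\dcp$ can imitate nothing. A single line at $u=0$ then replaces the factor $4/\pi^2\simeq0.41$ in equation~\eqref{eq:total} by 1. This line sits at the matter resonance, where equation~\eqref{eq:pmue} is inaccurate. The exact two-flavor probability gives $\sinc^2(\pi\sin2\theta_{13})\simeq0.75$ instead, which is still well above 0.41.

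\section{Summary and Conclusions}
\label{sec:summary}

The octant of $\tmt$ is one of the last unknowns of the three-flavor picture, and its degeneracy with $\dcp$ shapes the run plans of long-baseline experiments. We have determined the best octant sensitivity that a single-baseline appearance experiment of given exposure can guarantee. The answer is equation~\eqref{eq:limit}. It is attained only by two lines of equal exposure, which lie at $|\Delta|=\pi/2\pm\DV$ for all present and planned baselines. Their total event count carries the full guaranteed sensitivity, and beams of finite width come within a few per cent of it. A suitably tuned pair of baselines can do better.

The result is exact for the second-order probability at constant density. We have not bounded the corrections from higher orders in $\alpha$ and $\theta_{13}$, from the density profile, or from the small octant sensitivity of the disappearance channel. The upper limit holds in the presence of backgrounds, systematic errors and an unknown hierarchy. Attaining it assumes that backgrounds are negligible and that the hierarchy, $\theta_{13}$ and the normalization are known. Cross-section uncertainties in particular can keep a real experiment well below it~\cite{Pinheiro}. Equation~\eqref{eq:limit} provides the benchmark against which these losses, and any proposed change of beam, can be measured.

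\end{document}
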